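# The maximum mass of neutron stars in Scalar-Tensor-Vector Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether Scalar-Tensor-Vector Gravity (STVG) supports heavier neutron stars than General Relativity (GR), as numerical models have suggested. We work with a constant coupling $G=(1+\alpha)G_{\rm N}$ and a vector field sourced by the conserved matter current. For every monotonic equation of state and every $\alpha>0$, we prove that the Keplerian mass of a bound, static, spherical star lies below the maximum mass of GR. The gap is at least $(1+\alpha-\sqrt{1+\alpha})$ times the binding energy. We also treat the non-conserved current used in earlier models, under a mild restriction if $\alpha<1$. Finally, we derive constraints on $\alpha$ that are independent of the physics of dense matter.

## 1. Heavy neutron stars and modified gravity

In GR, a static spherical star obeys the Tolman-Oppenheimer-Volkoff (TOV) equations [1,2]. In units with $c=G_{\rm N}=1$, and with the enclosed mass $m$ as independent variable, they read

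$$
\frac{dr}{dm}=\frac{1}{4\pi r^2\rho},\qquad
-\frac{dp}{dm}=\Big(1+\frac p\rho\Big)\frac{m+4\pi r^3p}{4\pi r^3(r-2m)}. \tag{1}
$$

Given an equation of state (EoS), we denote by $M_{\rm GR}(p_c)$ the supremum of the masses enclosed by regular solutions of Eqs. (1) with central pressure at most $p_c$. It never exceeds the usual maximum mass.

STVG, introduced by Moffat [3], combines an enhanced attraction with a repulsive vector force. Lopez Armengol and Romero [4] integrated a modified TOV equation for four EoS and obtained larger maximum masses than in GR. They also inferred $\alpha\lesssim10^{-2}$ by requiring realistic masses and decreasing density profiles. These are the main results on STVG stars in the review by Pérez and Romero [5]. Moffat [6] later invoked them to interpret the $2.6\,M_\odot$ component of GW190814 as a neutron star, and the possibility of heavier stars is still cited in favor of the theory [7,8].

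Two effects compete here. The vector field acts like an electric charge, and the studies of charged stars by Bekenstein [9] and Ghezzi [10] show that charge helps to support matter. The larger $G$ does the opposite. Both effects cancel at Newtonian order, so the outcome is decided by the relativistic terms. We know of no previous result that determines it for a general EoS.

In this article we shall show that the attraction prevails. The argument is entirely analytic. It draws on Buchdahl's comparison with uniform spheres [11], on virial estimates of the kind used by Karkowski and Malec [12], and on the standard method of monotone iteration [13].

## 2. Stellar structure in Scalar-Tensor-Vector Gravity

### 2.1. Field equations and sources

As in Refs. [4–6], we freeze the scalar fields and neglect the mass of the vector field, whose range is of kiloparsecs. We take $\alpha>0$ constant and write

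$$G=1+\alpha,\qquad \gamma=\sqrt G,\qquad q^2=\alpha/G .$$

The field equations are

$$
G_{\mu\nu}=8\pi G\,(T^{\rm M}_{\mu\nu}+T^\phi_{\mu\nu}),\qquad 
\nabla_\nu B^{\mu\nu}=4\pi\sqrt\alpha\,\rho_{\rm v}U^\mu . \tag{2}
$$

Here $T^\phi_{\mu\nu}$ is the Maxwell tensor of $B_{\mu\nu}$ in Gaussian units, $U^\mu$ is the fluid velocity, and $\rho_{\rm v}$ is the density that sources the vector field. The normalization gives a repulsion $\alpha/r^2$ between unit masses. This is required by the Newtonian limit of the theory [3], and agrees with its black hole solutions [14].

Matter is a perfect fluid. Its energy density $\rho(p)$ is positive for $p>0$, nondecreasing, and piecewise $C^1$, with finitely many jumps allowed. Causality is not assumed. The specific enthalpy, which we suppose finite, and the rest-mass (baryon) density are

$$h=\exp\int_0^p\frac{dp'}{\rho(p')+p'},\qquad \rho_0=\frac{\rho+p}{h}.$$

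It follows that $d\rho_0=d\rho/h$ and $d(\rho/\rho_0)=p\,d\rho_0/\rho_0^2$. Also $p/(\rho+p)\le\ln h$, so $\rho/\rho_0\to1$ as $p\to0$. Thus $\rho_0$ and $\rho/\rho_0$ are nondecreasing in $p$, and $1\le\rho/\rho_0\le h$.

The second of Eqs. (2) requires a conserved current (see also Ref. [15]), which selects $\rho_{\rm v}=\rho_0$. References [4,6] take $\rho_{\rm v}=\rho$. That choice is admissible for static bodies, but not for compressible motions, since $\nabla_\mu(\rho U^\mu)=-p\nabla_\mu U^\mu$. We shall consider both.

### 2.2. Equations of equilibrium

The line element is $ds^2=-N^2dt^2+d\ell^2+r^2d\Omega^2$, and a prime will denote $d/d\ell$. By a star we mean a solution with a regular center and finite central pressure $p_c$, whose pressure first vanishes at a finite distance from the center. We define

$$
\Gamma=r',\qquad a=\int_0^\ell4\pi r^2\rho_{\rm v}\,d\ell,\qquad x=\frac{Ga}{r},\qquad \eta=\frac{rN'}{N},\qquad \varepsilon=\frac{\rho}{\rho_{\rm v}},
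$$

$$
u=\tfrac12(1-\Gamma^2),\qquad e=\tfrac12q^2x^2,\qquad (n,w,P)=4\pi Gr^2(\rho_{\rm v},\rho,p).
$$

The vector field has energy density $\alpha a^2/(8\pi r^4)$. The Einstein equations and the condition of hydrostatic equilibrium become

$$
r\Gamma'=u-e-w,\qquad \Gamma\eta=u-e+P,\qquad (rN\eta)'=N(w+3P+2e), \tag{3}
$$

$$
rp'=-(\rho+p)\eta+q^2x\rho_{\rm v},\qquad rx'=n-\Gamma x . \tag{4}
$$

The mass function $m$ is defined by $Gm/r=u+e$, and it satisfies

$$
\frac{dm}{da}=\varepsilon\Gamma+q^2x . \tag{5}
$$

Let $L=r(1-\Gamma)$. The first of Eqs. (3) gives

$$
L'=w-\frac{L^2-(qGa)^2}{2r^2}. \tag{6}
$$

Hence $L-qGa$ obeys a linear equation with positive source $w-qn$ and vanishing initial value, so that

$$
qx<1-\Gamma . \tag{7}
$$

This is a spherical counterpart of the mass-charge inequality [16]. A zero of $\Gamma$ would require $q^2x^2=1+2P$, contradicting (7). Therefore $0<\Gamma<1$ away from the center.

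### 2.3. The observed mass

The exterior is a Reissner-Nordström spacetime. Let $M$ and $A$ be the surface values of $m$ and $a$; $M$ is the total energy. A distant companion feels the acceleration $(GM-\alpha A)/r^2$, so the mass measured from its orbit is

$$
M_{\rm K}=(1+\alpha)M-\alpha A .
$$

For the conserved current, $A$ is the baryon mass $M_b$, and $M_{\rm K}=M-\alpha E_b$ with $E_b=M_b-M$. The star is bound if $E_b>0$. Otherwise it has at least the energy of its dispersed baryons. Writing $z_+=\max(z,0)$, our results are the following.

**Theorem A.** *Let $\rho_{\rm v}=\rho_0$. For every $\alpha>0$ and every EoS as above, all stars satisfy*

$$
M-(\sqrt{1+\alpha}-1)(E_b)_+\le M_{\rm GR}(p_c).
$$

*In particular, all bound stars satisfy*

$$
M_{\rm K}\le M_{\rm GR}(p_c)-\big(1+\alpha-\sqrt{1+\alpha}\,\big)E_b . \tag{8}
$$

**Theorem B.** *Let $\rho_{\rm v}=\rho$. Then $M_{\rm K}\le M_{\rm GR}(p_c)$ for all stars if $\alpha\ge1$. If $\alpha<1$, the same holds for all stars with $\Gamma\ge\sqrt2-1$ throughout.*

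In GR, the last condition reads $2m/r\le0.828$. For comparison, causal matter reaches a surface compactness $2M/R$ of about $0.71$ [17].

## 3. Stellar interiors

Throughout this section $\rho_{\rm v}=\rho_0$. Then $w=\varepsilon n$, $P=(h-\varepsilon)n$, and the first of Eqs. (4) is $rh'=-(h\eta-q^2x)$.

### 3.1. Attraction and repulsion

Using $rhx=Gha$ and the last of Eqs. (3), we find

$$
[\,rN(\eta-hx)\,]'=2NP . \tag{9}
$$

Therefore $\eta\ge hx\ge x$, and $h'<0$. *Pressure and density decrease outwards for every $\alpha$.* Since $(ru)'=\Gamma(w+e)$, it also follows that

$$
w\le3u . \tag{10}
$$

We shall need a lower bound on $\tau=\eta-x$. Equations (4) give the virial identity

$$
(rNP)'=3\Gamma NP-Nn(\varepsilon\eta-q^2x).
$$

Now $\Gamma\le1$ and $\varepsilon\eta-q^2x\ge(h-q^2)x$. The function $N(h-q^2)$ is nonincreasing, because its derivative is $-q^2N\tau/r$. Moreover, $r$ is increasing, so $\int_0^\ell xn\,d\ell\ge rx^2/2$. Combining these facts,

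$$
3\int_0^\ell NP\,d\ell\ge\tfrac12N(h-q^2)\,rx^2 .
$$

Since $h-q^2\ge1/G$, Eq. (9) yields

$$
\tau\ge\frac{x^2}{3G}. \tag{11}
$$

### 3.2. The mass per baryon

Consider $W=m-a\,dm/da$. From Eqs. (3) and (5),

$$
\frac{GW}{r}=u-e-\varepsilon\Gamma x=\Gamma(\eta-hx)+(h-\varepsilon)(\Gamma x-n).
$$

Thus $W<0$ is possible only where $n>\Gamma x$. On the other hand,

$$
dW=-a\,\Gamma\,d\varepsilon+\frac ar\Big[(\varepsilon^2-q^2)(n-\Gamma x)-\varepsilon\frac{GW}{r}\Big]d\ell .
$$

We have $d\varepsilon\le0$ outwards, including at density jumps. Hence $W$ is nondecreasing wherever it is negative. Since it vanishes at the center, it is never negative. This gives

$$
\frac{dm}{da}\le\frac ma,\qquad \eta_0\equiv\frac{u-e}{\Gamma}\ge x . \tag{12}
$$

In terms of $\sigma=\Gamma+x$, the second inequality is $\sigma^2-1\le x^2/G$.

### 3.3. The baryonic compactness

For small $\alpha$ a stronger estimate is needed. Suppose that $\alpha\le16/9$, i.e. $q^2\le16/25$, and set

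$$
\varphi=2+3\Gamma,\qquad v=\frac{5}{3\varphi},\qquad X=3uv=\frac{5u}{\varphi}.
$$

We shall prove that $x\le X$ by studying

$$
\Lambda=r\,[\,(3u+P)v-hx\,].
$$

The function $v$ approximates the proper volume of a uniform sphere in units of $4\pi r^3$.

First, $\Lambda\ge0$ implies $x\le X$. Indeed, if $\varepsilon x>X$, then (10) gives $x/n=\varepsilon x/w>v$. Consequently $hx=\varepsilon x+Px/n>(3u+P)v$, and $\Lambda<0$.

Next, differentiation with Eqs. (3) and (4) gives

$$
\begin{aligned}
\Lambda'={}&v\,[\,3\Gamma(w+e+P)-(w+P)\eta+q^2xn\,]\\
&+\frac{5}{\varphi^2}(3u+P)(w+e-u)-(w+P)+hx\eta-2e .
\end{aligned}
$$

At a point where $\Lambda\le0$, write $hx=(3u+P)v+j$ with $j\ge0$. Using $n=(w+P)/h$, inequality (10), and $2e/(hx)\le\eta$, we have

$$
q^2xnv\ge2e\,\frac{w+P}{3u+P}-j\eta .
$$

The terms in $j$ cancel, and $\Lambda'\ge\Xi(w)$, where

$$
\begin{aligned}
\Xi(w)={}&-\frac{2(1-\Gamma)(w+P)}{\varphi}+v\eta(3u-w)+\frac{5(3u+P)(w+e-u)}{\varphi^2}\\
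&-\frac{(4+\Gamma)e}{\varphi}+2e\,\frac{w+P}{3u+P}.
\end{aligned}
$$

This expression is affine in $w\in[0,3u]$, so only the endpoints need to be checked. At the upper one,

$$
\Xi(3u)=\frac{(3u+P)\,[(1-\Gamma)^2+5e]}{\varphi^2}+\frac{5\Gamma e}{\varphi}\ge0 .
$$

At the lower one, we use $\eta=\eta_0+P/\Gamma$ and $\Gamma\eta_0\le u$ to get

$$
\varphi\,\Xi(0)\ge2X\eta_0-(4+\Gamma)e+P\Big[5u\Big(\frac1\Gamma-\frac1\varphi\Big)-2(1-\Gamma)\Big].
$$

The bracket is nonnegative, because $1/\Gamma-1/\varphi\ge4/5$ and $2u\ge1-\Gamma$. By (12), $(4+\Gamma)e\le\frac85x\eta_0$. Hence $\Xi(0)\ge0$ whenever $x\le5X/4$.

This last condition holds near the center, where $x\le u/\Gamma=X\varphi/(5\Gamma)$ and $\Gamma\to1$. As long as it holds, $\Lambda$ starts from zero and cannot become negative, so in fact $x\le X$. By continuity the condition never fails, and $x\le X$ in the whole star.

It follows that

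$$
2\Gamma x+\tfrac{16}{25}x^2\le(1-\Gamma^2)\,\frac{4+10\Gamma+11\Gamma^2}{4+12\Gamma+9\Gamma^2}\le1-\Gamma^2 ,
$$

that is, $\sigma^2-1\le\frac9{25}x^2$. For $\alpha\ge16/9$ this already follows from (12).

To sum up, for every $\alpha>0$,

$$
k\equiv\sigma^2-1\le k_0x^2,\qquad k_0=\min\Big(\frac1G,\frac9{25}\Big),\qquad x<\sigma\le\frac54 . \tag{13}
$$

The last bound is obtained by inserting $x<\sigma$ in the first.

## 4. The maximum mass

### 4.1. Comparison with General Relativity

Let $r(s)$ and $p(s)$ be absolutely continuous on $[0,S]$. Suppose that $r(0)=0$, $p(0)=p_c$, $p>0$, and $r>2s$ for $s>0$. Suppose also that, almost everywhere,

$$
\frac{dr}{ds}\le\frac1{4\pi r^2\rho},\qquad
-\frac{dp}{ds}\ge\Big(1+\frac p\rho\Big)K(s,r,p), \tag{14}
$$

where

$$K(s,r,p)=\frac{s+4\pi r^3p}{4\pi r^3(r-2s)} .$$

We show that these conditions imply $S\le M_{\rm GR}(p_c)$.

Let $\Psi(p)=\int_0^p\rho\,dp/(\rho+p)$, which is strictly increasing. Starting from $p_0=p$, define

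$$
r_i^3(s)=\frac{3}{4\pi}\int_0^s\frac{ds'}{\rho(p_i)},\qquad
\Psi(p_{i+1}(s))=\Psi(p(S))+\int_s^SK(s',r_i,p_i)\,ds' .
$$

The function $K$ increases with $p$ and decreases with $r$. Inequalities (14) give $r_0\ge r$ and $p_1\le p_0$. By induction,

$$p(S)\le p_{i+1}\le p_i,\qquad r_i\le r_{i+1}.$$

The radii are bounded because $\rho(p(S))>0$, so both sequences converge.

The integrands $K(s,r_i,p_i)$ are dominated by $K(s,r,p)$, which is integrable by (14). Hence the limits satisfy the second integral equation. The limiting pressure is then strictly decreasing, and meets the jumps of $\rho$ at finitely many points, so the first equation also holds in the limit. We have obtained a regular solution of Eqs. (1) that encloses the mass $S$ and has central pressure at most $p_c$.

It remains to find, inside an STVG star, an increasing mass variable $s$ that satisfies (14). We then let $S$ tend to its surface value.

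### 4.2. Stars with a conserved current

To prove Theorem A we choose

$$
s=m-(\gamma-1)(a-m)_+ .
$$

Since $4\pi r^2\rho\,dr=\varepsilon\Gamma\,da$, the first of inequalities (14) amounts to $ds/da\ge\varepsilon\Gamma$. Where $m\ge a$, this follows from Eq. (5).

Where $m<a$, the definition of $m$ gives $\Gamma^2>(1-x)^2-x^2/G$. Hence $1-x\le\Gamma+x/\gamma$, and

$$
\frac{ds}{da}-\varepsilon\Gamma=(\gamma-1)\Big(\varepsilon\Gamma+x+\frac x\gamma-1\Big)\ge0 .
$$

In this region (12) gives $dm/da<1$, so $ds/da\le dm/da$. Therefore, everywhere,

$$
\varepsilon\Gamma\le\frac{ds}{da}\le\varepsilon E,\qquad E\equiv\Gamma+q^2x .
$$

We turn to the pressure gradient. It satisfies

$$
-\frac{dp}{da}=\frac{h\eta-q^2x}{4\pi r^3}\ge\frac{h\,(\eta+\alpha\tau)}{4\pi Gr^3}. \tag{15}
$$

As $1+p/\rho=h/\varepsilon$, both $r>2s$ and the second of inequalities (14) will follow from

$$
(\eta+\alpha\tau)\Big(1-\frac{2s}{r}\Big)>E\,\frac{G(s+4\pi r^3p)}{r}. \tag{16}
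$$

Set $b=G(a-m)_+/r$ and $\theta=1/(1+\gamma)$. From Eqs. (3) and the definition of $m$,

$$
1-\frac{2s}r=E^2-q^2k+\frac{2(\gamma-1)b}{G},\qquad
\frac{G(s+4\pi r^3p)}{r}=\eta E-q^2x\tau-(\gamma-1)b .
$$

We also have $G(E^2-q^2k)+xE=\alpha+\Gamma\sigma$ and $\gamma-1=q^2\theta G$. The left side of (16) minus the right side is then $q^2F$, with

$$
F=\tau\,(\alpha+\Gamma\sigma-k+2\theta Gb)+x\,[\,\theta(1+G)b-k\,]+\theta G\Gamma b . \tag{17}
$$

If $k\le0$, clearly $F>0$. Suppose that $k>0$, and put $\delta=\sigma-1$ and $y=x^2/G$. By (13), $0<\delta\le1/4$ and

$$\delta^2=\frac{k\delta}{2+\delta}\le\frac y9 .$$

Consequently,

$$
\frac{G(a-m)}{r}=\frac y2+\Gamma\delta-\frac{\delta^2}{2}\ge\frac49\,y ,
$$

so $b\ge4y/9$. We now estimate the first two terms of Eq. (17).

The coefficient of $\tau$ is at least $\alpha+x^2(\frac89\theta-k_0)$. There are three cases:

- For $\alpha\le1$, we have $\frac89\theta\ge\frac89(\sqrt2-1)>\frac9{25}$, so the parenthesis is positive.
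- For $1\le\alpha\le16/9$, we have $\theta\ge3/8$, so the parenthesis is at least $-2/75$.
- For $\alpha\ge16/9$, we have $\theta G\ge25/24$, so the parenthesis is at least $-2/(27G)\ge-2/75$.

Since $x^2\le25/16$, the coefficient is at least $\alpha$ in the first case and $\alpha-1/24$ in the others. It is therefore always at least $23\alpha/24$.

For the second term, $\theta(1+G)\ge(1+\gamma)/2$ gives

$$
k-\theta(1+G)b\le y\,f(\alpha),\qquad f(\alpha)=Gk_0-\tfrac29(1+\gamma).
$$

On $[0,16/9]$ the function $f$ is convex, with $f(0)<0$ and $f(16/9)=11/27<4/9$. Beyond this interval it decreases. Thus $f(\alpha)\le\alpha/4$ for all $\alpha$.

Finally, using (11) and $x\le5/4$,

$$
F\ge y\Big(\frac{23}{72}-\frac5{16}\Big)\alpha=\frac{\alpha\,y}{144}>0 .
$$

This establishes (16). By Section 4.1, the surface value of $s$ is at most $M_{\rm GR}(p_c)$, which is the first statement of Theorem A. Inequality (8) follows from $M_{\rm K}=M-\alpha E_b$.

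### 4.3. Stars with a current proportional to the energy density

Let now $\rho_{\rm v}=\rho$, so that $\varepsilon=1$ and $n=w$. To prove Theorem B we choose the Keplerian mass function

$$s=Gm-\alpha a,$$

and write $\nu=Gs/r$ and $\delta=\Gamma+x-1$.

Put $Z=(1-\Gamma)^2-q^2x^2$, which is positive by (7). Equation (6) gives $(r\delta)'=Z/2$, so $\delta>0$. From Eq. (5) and the definition of $m$,

$$
\frac{ds}{da}=\Gamma+\alpha\delta\ge\Gamma,\qquad \nu=x-G\Big(\delta+\frac Z2\Big). \tag{18}
$$

The first of inequalities (14) therefore holds.

Next, $s\ge(1-\lambda)a$ for a suitable $\lambda\le2-\sqrt2$:

- If $\alpha\ge1$, inequality (7) implies $m\ge qa$, and we take $\lambda=1/(1+q)$.
- If $\alpha<1$, we integrate the first of Eqs. (18) with $\Gamma\ge\sqrt2-1$, and take $\lambda=2-\sqrt2$.

In both cases the second of Eqs. (18) gives

$$
\nu\ge(1-\lambda)x,\qquad G\delta\le\lambda x,\qquad 0<\Gamma\le1-\frac{x}{x_1},\qquad x_1\equiv\frac1{1-\lambda/G}. \tag{19}
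$$

Moreover, $x\le\sqrt2$. In the first case this follows from (7), and in the second from $(1-\lambda)x\le1-\Gamma$. Setting $Y=x(2-x)$, we obtain

$$
Y-G\Gamma\delta\ge x(2-x-\lambda\Gamma)\ge0,\qquad 1-\frac{2s}{r}=\Gamma^2+q^2Y>0 .
$$

By Eqs. (4), the second of inequalities (14) will follow from

$$
G\Gamma(\eta-q^2x)\Big(1-\frac{2s}r\Big)\ge(\nu+P)\,\Gamma\,(\Gamma+\alpha\delta).
$$

Since $G\Gamma(\eta-q^2x)=\nu-\alpha x\delta+GP$, the difference between both sides is

$$
q^2\Big[\nu\,(Y-G\Gamma\delta)-Gx\delta\Big(1-\frac{2\nu}G\Big)\Big]+\alpha P\,(\Gamma^2+Y-\Gamma\delta).
$$

The pressure term is nonnegative. By (19), the bracket is at least $x^2T(x)$, where

$$
T(x)=(1-\lambda)\Big(2-x-\lambda+\frac{\lambda x}{x_1}\Big)-\lambda+\frac{2\lambda(1-\lambda)x}{G}.
$$

This function is affine on $[0,x_1]$, with

$$T(0)=\lambda^2-4\lambda+2\ge0,\qquad T(x_1)=(1-\lambda)x_1-\lambda .$$

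If $\alpha\ge1$, then $x_1=1/q$ and $T(x_1)=0$. If $\alpha<1$, then $x_1\ge\sqrt2$ and $T(x_1)\ge0$. Hence (14) holds, and Theorem B follows from Section 4.1.

## 5. Astrophysical constraints

### 5.1. Massive neutron stars

Theorem A shows that an EoS too soft to support a given mass in GR cannot support a bound star of that Keplerian mass in STVG, whatever the value of $\alpha$. Every upper bound on the static maximum mass in GR, such as that of Rhoades and Ruffini [18], applies also to STVG. In particular, the theory does not make it easier to interpret the light component of GW190814 as a non-rotating neutron star.

There is no contradiction with the numerical output of Ref. [4], which solves different equations. In that work $\alpha$ varies from shell to shell, and the vector force has another normalization. At constant $\alpha$, the Newtonian limit of its Eq. (26), as printed, has the coupling

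$$
G_{\rm eff}=1+\alpha-\frac{4\pi\alpha}{\omega}\simeq1-42.5\,\alpha\qquad(\omega=1/\sqrt{12}),
$$

instead of $G_{\rm eff}=1$. This weaker coupling is a likely explanation of the heavier stars reported there. It would also explain the increasing density profiles found for $\alpha\sim10^{-2}$. For Eqs. (2) with the conserved current, Section 3.1 shows that such profiles never occur, so they cannot be used to constrain $\alpha$.

### 5.2. Large values of $\alpha$

We take again $\rho_{\rm v}=\rho_0$. Following the core-envelope decomposition of Hartle [19], let $a_*$ be the baryon mass at densities $\rho\ge\rho_*$. At the boundary of this core, (7) gives $x<1/q$, and (10) gives $r^2<3/(8\pi G\rho_*)$. Therefore

$$
a_*<\frac{1}{(1+\alpha)\sqrt\alpha}\sqrt{\frac{3}{8\pi\rho_*}}
\simeq\frac{16.5\,M_\odot}{(1+\alpha)\sqrt\alpha}\left(\frac{2.7\times10^{14}\ {\rm g\,cm^{-3}}}{\rho_*}\right)^{1/2}. \tag{20}
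$$

For the value $\alpha=8.89$ fitted to galactic rotation curves [20], no star can contain $0.6\,M_\odot$ of matter above nuclear density. A core of $2\,M_\odot$ requires $\alpha<3.5$. If $\alpha$ is universal, terrestrial tests are far more restrictive [7]. The interest of (20) is that it applies even when $\alpha$ is allowed to depend on the source.

The envelope can be bounded by a classical Newtonian argument [21]. From (15), $-dp/da\ge a/(4\pi r^4)$, while $4\pi r^3\rho_0\le3a$. Integrating outwards from the core, with $\rho_*=\rho(p_*)$,

$$
M_b^{2/3}\le a_*^{2/3}+\Big(\frac6\pi\Big)^{1/3}\int_0^{p_*}\frac{dp}{\rho_0^{4/3}} .
$$

For a polytrope $p\propto\rho_0^{1+1/\mathsf n}$ with $0<\mathsf n<3$, we choose $\rho_0(p_*)\propto\alpha^{-\mathsf n}$ and use (20). The result is

$$M_b=O\big(\alpha^{-(3-\mathsf n)/2}\big)\qquad(\alpha\to\infty).$$

Since bound stars have $M_{\rm K}<M_b$, their maximum mass tends to zero as the deviation from GR grows.

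## 6. Static stars and beyond

We have seen that the cancellation which gives STVG its Newtonian limit does not favor heavy neutron stars. Pressure and spatial curvature act with the full strength $G$, and the vector force does not make up for them.

Two cases are left open within our setting. For unbound stars with the conserved current, we have bounded the total energy but not the Keplerian mass. For the non-conserved current with $\alpha<1$, we have not treated ultracompact stars in which $\Gamma$ falls below $\sqrt2-1$. Rotation and dynamical scalar fields also lie outside our analysis. If STVG is to accommodate neutron stars beyond the limits of GR, these last two ingredients are the natural places to look.

## References

1. R. C. Tolman, *Phys. Rev.* **55**, 364 (1939).
2. J. R. Oppenheimer and G. M. Volkoff, *Phys. Rev.* **55**, 374 (1939).
3. J. W. Moffat, *J. Cosm. Astropart. Phys.* **03**, 004 (2006).
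4. F. G. Lopez Armengol and G. E. Romero, *Gen. Relativ. Gravit.* **49**, 27 (2017), arXiv:1611.05721.
5. D. Pérez and G. E. Romero, arXiv:2001.00863 (2020).
6. J. W. Moffat, arXiv:2008.04404 (2020).
7. R. Kh. Karimov, R. N. Izmailov and K. K. Nandi, arXiv:2606.27033 (2026).
8. M. Muccino, K. Boshkayev, B. P. Akhouri, I. Sakallı and Y. Sekhmani, arXiv:2609.09197 (2026).
9. J. D. Bekenstein, *Phys. Rev. D* **4**, 2185 (1971).
10. C. R. Ghezzi, *Phys. Rev. D* **72**, 104017 (2005).
11. H. A. Buchdahl, *Phys. Rev.* **116**, 1027 (1959).
12. J. Karkowski and E. Malec, arXiv:gr-qc/0405040 (2004).
13. D. H. Sattinger, *Indiana Univ. Math. J.* **21**, 979 (1972).
14. J. W. Moffat, *Eur. Phys. J. C* **75**, 175 (2015).
15. J. W. Moffat, arXiv:2606.26427 (2026).
16. G. W. Gibbons and C. M. Hull, *Phys. Lett. B* **109**, 190 (1982).
17. P. Haensel, J.-P. Lasota and J. L. Zdunik, *Astron. Astrophys.* **344**, 151 (1999).
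18. C. E. Rhoades and R. Ruffini, *Phys. Rev. Lett.* **32**, 324 (1974).
19. J. B. Hartle, *Phys. Rep.* **46**, 201 (1978).
20. J. W. Moffat and S. Rahvar, *Mon. Not. R. Astron. Soc.* **436**, 1439 (2013).
21. S. Chandrasekhar, *An Introduction to the Study of Stellar Structure* (University of Chicago Press, 1939).
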